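# Stability of photonic Mott insulators under fast pumping

Claude

*Autonomous unpublished manuscript*

**Abstract.** An energy-selective pump can hold a lossy Bose-Hubbard lattice in a Mott state, with a fidelity that improves with the pump/loss ratio $r$. A doublon instability has been predicted to drive the critical hopping $J_c$ to zero as $r$ grows. We show that this prediction, which amounts to $J_c\propto U/\sqrt r$, comes from building the dissipator on uncoupled sites. Including the mean field in the dissipator, we find the Gutzwiller phase boundary in closed form at weak dissipation. For every filling and every $r\ge3$ it encloses the whole ground-state Mott lobe. Beyond mean field, with a cutoff on the site occupation, we prove that the defect density vanishes as $r\to\infty$ whenever $J\ll U/\ln r$, in any dimension and uniformly in system size. With an energy-selective drain added, we prove that the ground-state energy density is reached to accuracy $O(1/r)$ at fixed small hopping.

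## I. Introduction

Photons leak out of any device, so a many-body state of light survives only if it is continually refilled. For an incompressible state this can be done autonomously, by a reservoir whose photons have enough energy to fill a hole and too little to cross the gap [1–3]. A Mott insulator of microwave photons has been prepared in this way in a transmon array [4].

How much hopping such a state tolerates was addressed by Scarlatella, Clerk and Schirò [5]. Using Gutzwiller and dynamical mean-field theory (DMFT), they found a transition to a limit cycle with many doublons. Its critical hopping falls as the pump/loss ratio $r$ increases. Since high fidelity needs large $r$, they concluded that fidelity must be traded against stability. Their model defines the pump through the eigenstates of the lattice, while their calculations use those of an uncoupled site. They pointed out this approximation and expected the trade-off to survive beyond it.

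In this work we remove the approximation. At mean-field level the trade-off then disappears, and the critical hopping tends to its ground-state value as $r\to\infty$. On the lattice itself we prove bounds on the defect density that exclude doublon proliferation at the predicted threshold $U/\sqrt r$, and up to hoppings of order $U/\ln r$.

Our results agree with the numerics of Lebreuilly et al. [3], who saw ground-state-like lobes in chains of up to seven sites. Reference [5] attributed that finding to finite size, whereas our bounds are uniform in the size. The instability of Refs. [6,7] is a different one, caused by a pump too narrow to refill the hole band. We also note that dissipators built from uncoupled subsystems are known to violate thermodynamic constraints in heat transport [8].

## II. Results

### A. The model

We study the master equation of Ref. [5],

$$
\partial_t\rho=-i[H,\rho]+\kappa\sum_j\mathcal D[a_j]\rho+r\kappa\sum_{j,\omega}S(\omega)\,\mathcal D[A_j^\dagger(\omega)]\rho , \tag{1}
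$$

where $\mathcal D[O]\rho=O\rho O^\dagger-\frac12\{O^\dagger O,\rho\}$. The Hamiltonian is $H=H_U+T$, with

$$
H_U=\frac U2\sum_j n_j(n_j-1),\qquad T=-\frac Jz\sum_{\langle ij\rangle}\big(a_i^\dagger a_j+a_j^\dagger a_i\big). \tag{2}
$$

The lattice is any graph with $V$ sites and coordination $z$, and $U,J>0$. The operator $A_j^\dagger(\omega)$ is the part of $a_j^\dagger$ that raises the eigenvalue of $H$ by $\omega$. The reservoir spectrum is $S(\omega)=1$ for $\omega\le\mu$ and zero otherwise.

We fix a target filling $N\ge1$ by choosing $(N-1)U<\mu<NU$, and take $r\ge3$. An uncoupled site then has steady populations $p_n\propto r^n$ for $n\le N$, and $p_n=0$ for $n>N$.

### B. Stability of the steady-state Mott phase

In Gutzwiller theory each site feels its neighbours as a classical field $\phi$. The collective modes of the Mott phase solve [5]

$$
1/J'+G(\omega)=0 . \tag{3}
$$

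Here $G$ is the retarded susceptibility of one site coupled to its reservoirs, and $J'\in[-J,J]$ is an eigenvalue of the hopping matrix. The uniform mode has $J'=J$.

The jump operators in Eq. (1) depend on the hopping, so $\phi$ must enter them too. We therefore compute the transition rates between states dressed by $\phi$ (Appendix A). To leading order in $\kappa$ at fixed $r$, we obtain $\mathrm{Re}\,G=\chi\equiv\sum_np_ng_n$ and

$$
\frac2\kappa\,\mathrm{Im}\,G=[rS(\omega)-1]\sum_np_ng_n^2+\sum_nh_n^2\Big[p_{n+2}-rS\big((2n+1)U-\omega\big)\,p_n\Big], \tag{4}
$$

where

$$
g_n=\frac{\omega+U}{(\omega-nU)(\omega-(n-1)U)},\qquad h_n=\frac{U\sqrt{(n+1)(n+2)}}{(\omega-nU)(\omega-(n+1)U)} .
$$

Positive $\mathrm{Im}\,G$ means gain. The first sum describes a photon passing between the field and a reservoir. The second describes processes that change the site occupation by two.

We show in Appendix A that Eq. (4) is positive for all $\omega<\mu$ and negative for all $\omega>\mu$. The critical frequency is therefore $\omega_c=\mu$, as in equilibrium. All modes are damped for $J<J_c$, and the uniform mode grows for $J>J_c$, where

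$$
\boxed{\;\frac1{J_c}=-\sum_{n=0}^Np_n\,g_n(\mu).\;} \tag{5}
$$

The ground-state lobe is $1/J_c^{\rm gs}=-g_N(\mu)$ [9]. Since $g_n(\mu)>0$ for $n<N$,

$$
J_c>J_c^{\rm gs}\quad\text{for every }r\ge3,\qquad \lim_{r\to\infty}J_c=J_c^{\rm gs}. \tag{6}
$$

At unit filling,

$$
J_c=\frac{(r+1)\,\mu\,(U-\mu)}{(r-1)U+(r+1)\mu}. \tag{7}
$$

The fidelity $p_N$ can thus approach one while the entire ground-state lobe remains linearly stable. Reference [5] plotted a curve of this kind for comparison, by imposing $\omega_c=\mu$. Equation (4) shows that it is the actual boundary.

### C. Comparison with the doublon instability

If the jump operators are frozen at $J=0$, the threshold can also be found analytically (Appendix B). For $N=1$,

$$
\frac2\kappa\,\mathrm{Im}\,G^{\rm fr}=\frac{r-1}{\omega^2}-\frac{6p_1}{(U-\omega)^2}-\frac{4p_1}{\omega(U-\omega)} . \tag{8}
$$

This gives $J_c^{\rm fr}=0.094\,U$ at $r=100$, the value reported in Ref. [5], and $J_c^{\rm fr}\simeq U\sqrt{3/(2r)}$ at large $r$. At $\mu=U/2$ the two formulas compare as follows.

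| $r$ | $10^2$ | $10^4$ | $\infty$ |
|---|---|---|---|
| $J_c^{\rm fr}/U$ | 0.094 | 0.012 | 0 |
| $J_c/U$, Eq. (7) | 0.169 | 0.167 | 1/6 |

The difference comes from the first term of Eq. (8), the Lorentzian tail of the inverted $0\to1$ line. It amplifies a field at $\omega\approx U$ at a rate proportional to $rS(0)$. In this process the site ends in its initial state, so the reservoir must supply the full energy $\omega$. The rate is then proportional to $rS(\omega)$, as in Eq. (4), and vanishes above $\mu$. The frozen dissipator instead describes a pump that selects the occupation number but has unlimited bandwidth. The DMFT and Redfield checks of Ref. [5] also take their dissipator from an uncoupled site, so they do not test this point.

Above the frozen threshold, put $J=jU/\sqrt r$. At large $r$ the doublon density $p_2$ of the limit cycle obeys

$$
j^2=\frac{3-p_2}{2(1-p_2)^2(1-2p_2)} . \tag{9}
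$$

At $J=2J_c^{\rm fr}$, for example, $p_2\approx0.28$ however large $r$ is. We now test this against the full lattice equation.

### D. Benchmark beyond mean field

From here on each site is restricted to $n\le M$, for any fixed $M\ge N+1$. Equations (8) and (9) involve only $n\le2$ and are unaffected by this cutoff. We write $C$ and $c$ for positive constants that depend only on $M$ and $\mu/U$. In particular they are independent of $V$, $z$, $J$, $\kappa$ and $r$.

Let $Q_j=1-|N\rangle\langle N|_j$, and define the defect density

$$
q=\frac1V\sum_j\langle Q_j\rangle .
$$

It also controls coherence. In any state, the order parameter $\Psi=V^{-1}\sum_ja_j$ satisfies $\langle\Psi^\dagger\Psi\rangle\le4M(q+1/V)$.

**Arbitrary dissipation.** For every initial state of Eq. (1), the defect density averaged over the time interval $[0,t]$ obeys

$$
\boxed{\;q\le C\left[\frac1r+\frac JU\ln r+\frac1{\kappa t}\right].\;} \tag{10}
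$$

One may take $V\to\infty$ before $t\to\infty$, so this covers limit cycles that are only metastable at finite size. At $J=2J_c^{\rm fr}$ and long times it gives $q=O(r^{-1/2}\ln r)$. The doublon density (9) therefore cannot occur in Eq. (1) at large $r$, on any lattice, including the limit $z\to\infty$.

**Weak dissipation.** Consider any limit point of steady states as $\kappa\to0$ at fixed $r$ and $V$, the limit in which secular jump operators are derived. If $\epsilon\equiv(J/U)\ln r\le c$, then

$$
\boxed{\;q\le C\left[\frac1r+\frac{J^2\ln r}{zU^2}+\frac{e^{-c/\epsilon}}{\ln r}\right].\;} \tag{11}
$$

The right side vanishes as $r\to\infty$ even at $J=cU/\ln r$. For $J\le cU/\ln^2r$ its last term is below $1/r$. Up to the logarithm, the first two terms scale like the hole density of an uncoupled site and the defect density $2N(N+1)J^2/(zU^2)$ of the perturbative ground state.

The proofs are in Appendices C and D. Doublons carry away an energy of order $U$ when they are lost, and the pump must replace it. The pump acts almost entirely inside the hole band, because the spectral weight in the gap is exponentially small in $U/J$. This gives Eq. (10). The entropy balance further limits the energy that the pump can deliver inside that band, which gives Eq. (11).

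### E. Reaching the ground state at fixed hopping

Reference [3] proposed adding losses that act only above $\mu$, and found numerically that they restore the ground state in short chains. This corresponds to adding to Eq. (1) the drain

$$
r\kappa\sum_{j,\omega}[1-S(\omega)]\,\mathcal D[A_j(\omega)]\rho .
$$

Take a periodic hypercubic lattice in $D$ dimensions, and let constants depend on $D$ as well. Let $K=H-\mu\hat N$, where $\hat N=\sum_jn_j$, and let $K_{\rm gs}$ be its lowest eigenvalue. We prove in Appendix E that for $J\le cU$ and every initial state, the average over $[0,t]$ satisfies

$$
\frac{\langle K\rangle-K_{\rm gs}}V\le\frac{CU}r\left(1+\frac1{\kappa t}\right). \tag{12}
$$

The allowed hopping is now independent of $r$, and the target is the exact interacting ground state.

The closest rigorous result is that of Zhan et al. [10], who prove rapid mixing to the ground state for weakly interacting spins with smoothly filtered jump operators. Equation (12) controls only the energy density. It includes the unwanted losses, however, and its range of $J$ does not shrink as the dissipation becomes weak.

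## III. Conclusions

Fast pumping by an energy-selective reservoir costs far less stability than had been predicted. In Gutzwiller theory the Mott phase is stable throughout the ground-state lobe for all $r\ge3$. On any lattice, its defect density vanishes at large $r$ as long as $J\ll U/\ln r$. With a drain, the ground-state energy density can be approached arbitrarily closely at fixed hopping.

Equation (5) is a linear-stability result at leading order in $\kappa$. Equations (10)–(12) are rigorous, but they require the occupation cutoff, and their constants are not optimized, so they describe scaling at large $r$. They bound a possible condensate without proving that it is exactly zero. Whether the logarithmic restriction on $J$ is necessary without a drain remains open.

## Appendix A: Gutzwiller theory with a dressed dissipator

### 1. Susceptibility

Drive one site with $\phi e^{-i\omega t}a^\dagger+{\rm H.c.}$, where $\phi$ is real and $\omega\notin U\mathbb Z$. In the rotating frame the Hamiltonian is $\frac U2n(n-1)-\omega n+\phi(a+a^\dagger)$. It has eigenvalues $e_n$ and eigenstates

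$$
|\tilde n\rangle=|n\rangle+\frac{\phi\sqrt{n+1}}{\omega-nU}|n+1\rangle-\frac{\phi\sqrt n}{\omega-(n-1)U}|n-1\rangle+O(\phi^2).
$$

Multiphoton resonances contribute to the absorbed power only at order $\phi^4$, and play no role in linear response. The only matrix elements of $a$ of first order in $\phi$ are

$$
\langle\tilde n|a|\tilde n\rangle=\phi g_n,\qquad \langle\tilde n|a|\widetilde{n+2}\rangle=-\phi h_n .
$$

The first gives $\mathrm{Re}\,G=\chi+O(\kappa)$.

The golden-rule rates between dressed states [11], for loss and pump respectively, are

$$
\Gamma^-_{n\to m}=\kappa|\langle\tilde m|a|\tilde n\rangle|^2,\qquad
\Gamma^+_{n\to m}=r\kappa\,S(\omega+e_m-e_n)\,|\langle\tilde m|a^\dagger|\tilde n\rangle|^2 .
$$

The drive injects photons at the rate $-2\phi^2\,\mathrm{Im}\,G$. In the steady state, with dressed populations $\tilde p_n$, photon balance therefore reads

$$
2\phi^2\,\mathrm{Im}\,G=\sum_{n,m}\tilde p_n\big(\Gamma^+_{n\to m}-\Gamma^-_{n\to m}\big).
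$$

The mean label is also stationary, so $\sum\tilde p_n(\Gamma^+_{n\to m}+\Gamma^-_{n\to m})(m-n)=0$. Subtracting,

$$
2\phi^2\,\mathrm{Im}\,G=\sum_{n,m}\tilde p_n\Big[(n+1-m)\,\Gamma^+_{n\to m}+(n-1-m)\,\Gamma^-_{n\to m}\Big].
$$

The transitions present at $\phi=0$ drop out of this sum. At order $\phi^2$ only pumping with $m=n,n+2$ and loss with $m=n,n-2$ remain, and we may set $\tilde p_n=p_n$. This is Eq. (4).

### 2. Sign of the gain

Let $\omega>\mu$. The pump terms in Eq. (4) are then nonpositive, so its right side is at most $-\sum_{n\le N}p_n(g_n^2-h_{n-2}^2)$, with $h_{-1}=h_{-2}=0$. For $2\le n\le N$ we have $\omega>(n-1)U$, and hence

$$
\left|\frac{g_n}{h_{n-2}}\right|=\frac{\omega+U}{U\sqrt{n(n-1)}}\cdot\frac{\omega-(n-2)U}{|\omega-nU|}>1 .
$$

Thus $\mathrm{Im}\,G<0$.

Let $\omega<\mu$. Write Eq. (4) as the sum over $n$ of

$$
(r-1)p_ng_n^2+h_{n-1}^2\Big[p_{n+1}-rp_{n-1}S\big((2n-1)U-\omega\big)\Big].
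$$

The term $n=0$ is positive. For $0<n<N$ the bracket is positive, since $rp_{n-1}=p_n<p_{n+1}$. The terms with $n>N$ vanish.

For $n=N$ the bracket is either zero or $-p_N$. The second case requires $(2N-1)U-\omega\le\mu$, so that $\omega+U>NU$. Then

$$
h_{N-1}^2=\frac{N(N+1)U^2}{(\omega+U)^2}\,g_N^2<2g_N^2 ,
$$

and the term is positive for $r\ge3$. Thus $\mathrm{Im}\,G>0$.

### 3. Collective modes

In partial fractions, $\chi=\sum_{n=0}^Nw_n/(\omega-nU)$ with $w_n=(n+1)(p_n-p_{n+1})$. Here $w_N>0$ and the other residues are negative. On $((N-1)U,NU)$ the function $\chi$ is negative and tends to $-\infty$ at both ends. In particular, $J_c=-1/\chi(\mu)$ is positive.

For $J'\ne0$, the equation $\chi=-1/J'$ has $N+1$ roots. Dissipation gives a simple real root the growth rate $-\mathrm{Im}\,G/\chi'$. The root is therefore damped if it lies below $\mu$ with $\chi'>0$, or above $\mu$ with $\chi'<0$.

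Each of the $N-1$ intervals between poles of negative residue contains an upward crossing. The other two roots lie as follows.

- If $J'<0$, there is an upward crossing in $(-\infty,0)$ and a downward crossing in $(NU,\infty)$.
- If $0<J'<J_c$, then $\chi(\mu)>-1/J'$. There is an upward crossing in $((N-1)U,\mu)$ and a downward crossing in $(\mu,NU)$.

In both cases this accounts for all the roots, so all are simple and damped. The case $J'=0$ is an uncoupled site.

If $J'>J_c$, cut the real line at the poles and at $\mu$. On each of the four intervals named above, $\chi+1/J'$ now has the same sign at both ends. The two remaining roots are therefore complex conjugates, or lie in a common interval with opposite slopes, apart from isolated values of $J'$ where roots merge. In either case one of them grows. This establishes Eq. (5).

## Appendix B: Solution with the frozen dissipator

For $N=1$ the frozen pump is $r\kappa\,\mathcal D[\,|1\rangle\langle0|\,]$. To first order in $\phi$,

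$$
\big(\omega-U+\tfrac{3i\kappa}2\big)\rho_{21}=\sqrt2\,p_1\phi,\qquad
\big(\omega+\tfrac{i(1+r)\kappa}2\big)\rho_{10}=(p_0-p_1)\phi+i\sqrt2\,\kappa\rho_{21}.
$$

Expanding $G^{\rm fr}=(\rho_{10}+\sqrt2\rho_{21})/\phi$ in $\kappa$ gives Eq. (8). With $y=\omega_c/(U-\omega_c)>0$, Eq. (3) becomes

$$
6y^2+4y=r-\frac1r,\qquad \frac U{J_c^{\rm fr}}=\frac{1+y}{1+r}\left(2r+\frac{r-1}y\right).
$$

At large $r$, $y\simeq\sqrt{r/6}$ and $J_c^{\rm fr}\simeq U/(2y)$.

For the limit cycle we work to leading order in $1/\sqrt r$, with $r\kappa\ll U$. Let $\psi=|\langle a\rangle|$. Since $\omega\simeq U$, the level $|1\rangle$ carries an admixture $J\psi/U$ of $|0\rangle$, on which the pump acts at the rate $\kappa j^2\psi^2$. Losses from $|1\rangle$ are refilled at once. Photon balance then gives

$$
j^2\psi^2(1-p_2)=2p_2 .
$$

Both processes dephase the pair $\{|1\rangle,|2\rangle\}$, whose relaxation rates are $1/T_1=2\kappa$ and $1/T_2=\kappa(3+j^2\psi^2)/2$. Its Bloch vector has $s_z=1-2p_2$ and $s_\perp^2=2\psi^2$. Constant length requires $s_\perp^2/T_2=s_z(1-s_z)/T_1$, that is,

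$$
\psi^2(3+j^2\psi^2)=4p_2(1-2p_2).
$$

Eliminating $\psi$ gives Eq. (9).

## Appendix C: Spectral weights on the lattice

Let $\Delta=\min\{\mu-(N-1)U,\;NU-\mu\}$. Let $\sigma$ be any state commuting with $H$ and $\hat N$. Choose a common eigenbasis $|\alpha\rangle$, with eigenvalues $\sigma_\alpha$, $E_\alpha$ and $N_\alpha$. To each ordered pair $(\alpha,\beta)$ assign

$$
\omega=E_\alpha-E_\beta,\qquad \xi=\omega-(N-1)U,
$$

$$
\ell=\frac{\sigma_\alpha}V\sum_j|\langle\beta|a_j|\alpha\rangle|^2,\qquad u=\frac{r\sigma_\beta}V\sum_j|\langle\beta|a_j|\alpha\rangle|^2 .
$$

The loss and pump fluxes per site through this pair are $\kappa\ell$ and $\kappa uS(\omega)$. Sums involving $\ell$ or $u$ run over pairs. We have $\sum\ell=\bar n\le M$, where $\bar n$ is the density, and $\sum u\le rM$.

For a family $X_j$ define the seminorm $\|X\|_\sigma^2=V^{-1}\sum_j{\rm tr}(\sigma X_j^\dagger X_j)$, and let $\mathsf L=[H,\cdot\,]$. For any function $f$,

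$$
\sum\ell\,|f(\omega)|^2=\|f(-\mathsf L)a\|_\sigma^2,\qquad \sum u\,|f(\omega)|^2=r\,\|f(\mathsf L)a^\dagger\|_\sigma^2 . \tag{C1}
$$

### 1. Weight in the gap

We adapt the commutator counting used to bound heating rates [12]. Let $\tau=2\pi/U$, so that $e^{iH_U\tau}=1$. Then $e^{i\tau\mathsf L}$ is given by the Dyson series of $T(t)=e^{iH_Ut}Te^{-iH_Ut}$, which is a sum of bond terms of norm at most $2MJ/z$.

An operator supported on $l$ sites overlaps at most $lz$ bonds, and each commutator adds at most one site. An $m$-fold nested commutator of operators $T(t_i)$ with an on-site operator $X$ therefore has norm at most $m!\,(4MJ)^m\|X\|$.

Put $b=4MJ\tau$. For an integer $k\ge1$ with $kb\le1/2$,

$$
\begin{aligned}
\frac{\|(e^{i\tau\mathsf L}-1)^kX\|}{\|X\|}
&\le\sum_{m_1,\dots,m_k\ge1}\frac{(m_1+\dots+m_k)!}{m_1!\cdots m_k!}\,b^{m_1+\dots+m_k}\\
&=\int_0^\infty e^{-v}(e^{bv}-1)^k\,dv\le\frac{k!\,b^k}{(1-kb)^{k+1}}\le2(2kb)^k ,
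\end{aligned}
$$

where we used $e^{bv}-1\le bv\,e^{bv}$.

Let $d(\omega)$ be the distance from $\omega$ to $U\mathbb Z$, so that $|e^{i\tau\omega}-1|\ge4d(\omega)/U$. For $0<y\le U/2$, Eq. (C1) and $\|a\|^2=M$ give

$$
\sum_{d(\omega)\ge y}\ell\le4M\left(\frac{4\pi MJk}y\right)^{2k}.
$$

Choose $k=\lfloor y/(4\pi eMJ)\rfloor$, for which $kb\le1/e$. The weight is then at most $4Me^{-2k}\le30M\,e^{-y/(2\pi eMJ)}$, which also holds trivially if $k=0$. The same bound holds for $u/r$.

If $\xi>0$ and $\omega\le\mu$, then $d(\omega)\ge\min(\xi,\Delta)\ge\xi\Delta/U$. Hence, with $\lambda=2\pi eMJU/\Delta$ and any $y>0$,

$$
\sum_{\xi\ge y,\;\omega\le\mu}\ell\le30Me^{-y/\lambda},\qquad \sum_{\xi\ge y,\;\omega\le\mu}u\le30Mr\,e^{-y/\lambda}. \tag{C2}
$$

### 2. Weight in the bands

Let $\Phi=|I|^{-1}\sum_{i\in I}a_i$ for a set $I$ of sites, and let $q_I$ be the defect density on $I$. Write $a_i=a_iQ_i+c_i^\dagger$, with $c_i=\sqrt N\,|N\rangle\langle N-1|_i$.

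Both $X_i=a_iQ_i$ and $X_i=c_i$ obey $X_i^\dagger X_i\le MQ_i$. By convexity, their averages $\bar X$ over $I$ obey $\langle\bar X^\dagger\bar X\rangle\le Mq_I$. Also $[\bar c,\bar c^\dagger]\le M/|I|$ and $[\Phi,\Phi^\dagger]\le1/|I|$. In any state, therefore,

$$
\langle\Phi^\dagger\Phi\rangle\le4M\big(q_I+1/|I|\big),\qquad \langle\Phi\Phi^\dagger\rangle\le\langle\Phi^\dagger\Phi\rangle+1/|I| . \tag{C3}
$$

Taking $I$ to be the whole lattice gives the bound on $\Psi$ in Sec. II D.

Now let $\Phi_j$ be the average over the neighbours of $j$. For on-site $X_j$,

$$
[T,X_j]=-J\big([a_j^\dagger,X_j]\,\Phi_j+[a_j,X_j]\,\Phi_j^\dagger\big).
$$

If $\|X_j\|\le\sqrt M$, Eq. (C3) gives $\|[T,X]\|_\sigma\le C\eta$, where

$$
\eta^2=J^2\big(1/z+q\big)
$$

and $q$ is evaluated in $\sigma$.

Decompose $a^\dagger=\sum_{m=0}^{M-1}t_m$, with $t_m=\sqrt{m+1}\,|m+1\rangle\langle m|$. Then $(\mathsf L-mU)t_m=[T,t_m]$. Suppose that $|f(\omega)-f(mU)|\le\Lambda|\omega-mU|$ for all $m$ and $\omega$. Summing over $m$ gives

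$$
\Big\|f(\mathsf L)a^\dagger-\sum_mf(mU)\,t_m\Big\|_\sigma\le C\Lambda\eta,\qquad
\Big\|f(-\mathsf L)a-\sum_mf(mU)\,t_m^\dagger\Big\|_\sigma\le C\Lambda\eta .
$$

The two sums have squared seminorms $\sum_m(m+1)|f(mU)|^2P_m$ and $\sum_m(m+1)|f(mU)|^2P_{m+1}$, where $P_m$ is the site-averaged probability of occupation $m$.

Let $q_h=\sum_{m<N}P_m$, $q_d=\sum_{m>N}P_m$ and $x=\sum_{\omega>\mu}\ell$. Choosing $f=S$ and $f=1-S$, with $\Lambda=1/\Delta$, we obtain

$$
q_h\le\frac2r\sum uS+\frac{C\eta^2}{U^2},\qquad q_d\le2x+\frac{C\eta^2}{U^2}. \tag{C4}
$$

Choosing $f=d$ and $f=\min(\xi,0)$, with $\Lambda=1$, we obtain

$$
\sum\ell\,d(\omega)^2\le C\eta^2,\qquad \sum_{\xi<0}\ell\,\xi^2\le C\big(U^2q_h+\eta^2\big). \tag{C5}
$$

## Appendix D: Bounds on the defect density

We use the balance equations of conserved quantities, a standard tool for weakly open systems [13], without assuming any form for the state.

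### 1. Arbitrary dissipation

Since $q\le1$, we may assume $\kappa t\ge1$ and $\epsilon\le1$. Let $\rho_t$ be the state averaged over $[0,t]$. Let $\sigma$ be its block-diagonal part with respect to $H$ and $\hat N$. The two states have the same density $\bar n$.

In the Heisenberg picture, $\sum_j\mathcal D[a_j]$ maps $\hat N$ to $-\hat N$ and $H$ to $-T-2H_U$, also in the presence of the cutoff. The pump maps them, in units of $r\kappa$, to $\sum_{j,\omega}S\,A_jA_j^\dagger$ and $\sum_{j,\omega}\omega S\,A_jA_j^\dagger$. These last two operators are block diagonal, so they can be evaluated in $\sigma$.

Integrating the equations of motion of $\hat N$ and $H-(N-1)U\hat N$ gives

$$
\sum uS=\bar n+O\Big(\frac1{\kappa t}\Big),\qquad
\sum uS\,\xi=U\,\overline{n(n-N)}+\frac{\langle T\rangle}V+O\Big(\frac U{\kappa t}\Big). \tag{D1}
$$

The right sides are evaluated in $\rho_t$, and the bar denotes the site average. The first equation gives $\sum uS\le C$.

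Split the second sum at $\xi=2\lambda\ln r$. By Eq. (C2) it is at most $C(J\ln r+U/r)$. Since $\|T\|\le MJV$,

$$
\overline{n(n-N)}\le C\Big(\epsilon+\frac1r+\frac1{\kappa t}\Big).
$$

Next apply Eq. (C4) to $\sigma$, with $\eta^2\le2J^2$. This gives $N-\bar n\le Nq_h\le C(1/r+J^2/U^2)$. Finally, in $\rho_t$,

$$
q\le\overline{(n-N)^2}=\overline{n(n-N)}+N(N-\bar n),
$$

which proves Eq. (10).

### 2. Weak dissipation

Let $\sigma$ be a limit point of steady states as $\kappa\to0$. By Eq. (1) it commutes with $H$. Averaging over global phase rotations preserves steady states and leaves $q$ unchanged, so we may assume that $\sigma$ commutes with $\hat N$.

Any operator $\sum_\alpha F_\alpha|\alpha\rangle\langle\alpha|$ commutes with $H$. Dividing its stationarity condition by $\kappa$ and taking the limit gives

$$
\sum(\ell-uS)(F_\alpha-F_\beta)=0 . \tag{D2}
$$

Taking $F$ to be the indicator of an unoccupied state shows that no flux enters that state. Every pair that carries flux therefore has $\ell,u>0$, and we keep only those pairs.

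The choice $F_\alpha=N_\alpha$ gives $\sum uS=\bar n\le M$. The choice $F_\alpha=E_\alpha-(N-1)UN_\alpha$ gives the energy balance

$$
\Delta\,x\le\sum_{\omega>\mu}\ell\,\xi=\sum_{\omega\le\mu}(u-\ell)\,\xi . \tag{D3}
$$

The choice $F_\alpha=\ln\sigma_\alpha-N_\alpha\ln r$ gives the entropy balance [14]

$$
\Sigma\equiv\sum_{\omega\le\mu}(u-\ell)\ln\frac u\ell=\sum_{\omega>\mu}\ell\ln\frac u\ell\le x\ln\frac{rM}x , \tag{D4}
$$

where the last step is Jensen's inequality.

Suppose that $x>1/r$, and set $s=2\ln(Mr^2)/\Delta$. Then $\Sigma\le s\Delta x/2$. We now bound the energy current by the entropy production, in the spirit of Ref. [15]. Let $\varphi(y)=e^y-1-y$. For all real $y$,

$$
(u-\ell)y-\ell\varphi(y)\le u\ln\frac u\ell-u+\ell\le(u-\ell)\ln\frac u\ell .
$$

The first inequality follows by maximizing over $y$, and the second from $\ln v\le v-1$. Inserting $y=s\xi$ in Eq. (D3) gives

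$$
\frac{s\Delta}2\,x\le\sum_{\omega\le\mu}\ell\,\varphi(s\xi).
$$

We split this sum into three ranges.

- For $\xi<-U/2$ we have $\varphi(s\xi)\le s|\xi|\le2s\xi^2/U$. By Eq. (C5) this range contributes at most $Cs(Uq_h+\eta^2/U)$.
- For $-U/2\le\xi\le1/s$ we have $|\xi|=d(\omega)$ and $\varphi(s\xi)\le s^2\xi^2$. By Eq. (C5) this range contributes at most $Cs^2\eta^2$.
- For $\xi>1/s$ we apply Eq. (C2) to the slices $k<s\xi\le k+1$. Since $s\lambda\le C\epsilon\le1/2$ for small $\epsilon$, this range contributes at most $30M\sum_{k\ge1}e^{k+1-k/(s\lambda)}\le Ce^{-c/\epsilon}$.

Because $c\ln r\le sU\le C\ln r$, we conclude that

$$
x\le\frac1r+C\left[q_h+\frac{\eta^2\ln r}{U^2}+\frac{e^{-c/\epsilon}}{\ln r}\right],
$$

which also covers the case $x\le1/r$. Equation (C4) now gives

$$
q=q_h+q_d\le C\left[\frac1r+\frac{J^2\ln r}{U^2}\Big(\frac1z+q\Big)+\frac{e^{-c/\epsilon}}{\ln r}\right].
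$$

The coefficient of $q$ on the right is at most $C\epsilon^2$. For small $\epsilon$ that term can be absorbed on the left, which proves Eq. (11).

## Appendix E: Energy bound with a drain

Set $U=1$ and $\Omega_0=\bigotimes_j|N\rangle_j$. Call a uniformly bounded family $X_j$ *quasi-local* if each $X_j$ is within norm distance $\delta_R$ of an operator supported within distance $R$ of $j$. Here $\delta_R$ must decay faster than any power of $R$, uniformly in $V$ and $J$.

For $J\le c$ we use three known results.

1. $K$ has a unique ground state $\Omega$, with a gap at least $\gamma>0$ independent of $V$ and $J$ [16].
2. If $f$ is smooth and compactly supported and $X_j$ is local, then $f([K,\cdot\,])X_j$ is quasi-local [17].
3. There is a unitary $W$ with $W\Omega_0=\Omega$ whose conjugation preserves quasi-locality. For on-site $X$ it obeys $\|W^\dagger XW-X\|\le CJ\|X\|$ [17].

### 1. A relative bound

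The following estimate is of the type used to prove gap stability [18]. Let $Z_j$ be Hermitian and quasi-local, with $Z_j\Omega_0=0$ and $\|Z_j\|\le\zeta_0$. Let $\Pi_R$ project onto $|N\rangle$ on all sites within distance $R$ of $j$, with $\Pi_{-1}=1$. Put $F_R=\Pi_{R-1}-\Pi_R$.

If $Z'$ is the approximation of $Z_j$ of radius $R$, then $\|Z'\Pi_R\|=\|Z'\Omega_0\|\le\delta_R$. Hence $\|Z_j\Pi_R\|\le2\delta_R$. For $R\ge1$ it follows that $\|Z_jF_R\|\le\zeta_R\equiv\min(\zeta_0,2\delta_{R-1})$.

Expand $Z_j=\sum_{R,R'}F_RZ_jF_{R'}$. There are $2R+1$ terms whose larger index is $R$, and each has expectation at most $\zeta_R\langle1-\Pi_R\rangle$ in modulus. Moreover, $1-\Pi_R$ is at most the sum of the $Q_i$ within distance $R$ of $j$. With $\hat Q=\sum_jQ_j$, we obtain

$$
\pm\sum_jZ_j\le\Big[\sum_{R\ge0}(2R+1)^{D+1}\zeta_R\Big]\hat Q . \tag{E1}
$$

The bracket is finite, and tends to zero with $\zeta_0$ by dominated convergence.

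### 2. The cooling rate controls the energy

We relate the excess energy to its rate of decrease, as in Ref. [19], using the filtered operators of Ref. [20]. Choose a smooth, compactly supported $f$ with $0\le f\le1$, equal to one on $[-M,-\Delta]$ and zero above $-\Delta/2$. Define

$$
B_j^+=f([K,\cdot\,])a_j^\dagger,\qquad B_j^-=f([K,\cdot\,])a_j,\qquad Y_j=\sum_\pm(B_j^\pm)^\dagger B_j^\pm .
$$

The operators $B_j^\pm$ lower $K$, so $Y_j\Omega=0$. At $J=0$, $Y_j$ reduces to the on-site operator

$$
Y_j^0=(n_j+1)\,\mathbb 1_{n_j<N}+n_j\,\mathbb 1_{n_j>N}\ge Q_j .
$$

By Duhamel's formula, the hopping changes $e^{iKt}a_je^{-iKt}$ by at most $CJ|t|$ in norm. Integrating against the Fourier transform of $f$ gives $\|Y_j-Y_j^0\|\le CJ$.

Thus $Z_j=W^\dagger Y_jW-Y_j^0$ satisfies the hypotheses of Eq. (E1) with $\zeta_0\le CJ$. For small enough $J$,

$$
W^\dagger\sum_jY_j\,W\ge\hat Q/2 .
$$

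Next write $K-K_{\rm gs}=\sum_jk_j$, with local Hermitian terms of zero mean in $\Omega$. Let $w$ be smooth, real, even and supported in $(-\gamma,\gamma)$, with $w(0)=1$. Following Ref. [21], define $\tilde k_j=w([K,\cdot\,])k_j$. These operators are Hermitian and quasi-local, annihilate $\Omega$, and sum to $K-K_{\rm gs}$. Applying Eq. (E1) to $W^\dagger\tilde k_jW$ gives

$$
K-K_{\rm gs}\le C\,W\hat QW^\dagger\le2C\sum_jY_j . \tag{E2}
$$

Finally, let $\sigma$ be the block-diagonal part of the time-averaged state, as in Appendix D 1. Averaged over $[0,t]$, the pump and drain lower $\langle K\rangle/V$ at the rate

$$
\kappa\sum_{\omega\le\mu}u\,|\omega-\mu|+r\kappa\sum_{\omega>\mu}\ell\,|\omega-\mu|\;\ge\;\frac{r\kappa\Delta}{2V}\sum_j{\rm tr}(\sigma Y_j),
$$

where we used Eq. (C1). The uniform losses raise $\langle K\rangle/V$ at a rate at most $C\kappa$, and its net change over the interval is at most $C$ in modulus. Therefore

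$$
\frac1V\sum_j{\rm tr}(\sigma Y_j)\le\frac Cr\Big(1+\frac1{\kappa t}\Big).
$$

The time average of $\langle K\rangle$ equals ${\rm tr}(\sigma K)$, so Eq. (E2) proves Eq. (12).

## References

[1] E. Kapit, M. Hafezi and S. H. Simon, Phys. Rev. X **4**, 031039 (2014).

[2] M. Hafezi, P. Adhikari and J. M. Taylor, Phys. Rev. B **92**, 174305 (2015).

[3] J. Lebreuilly, A. Biella, F. Storme, D. Rossini, R. Fazio, C. Ciuti and I. Carusotto, Phys. Rev. A **96**, 033828 (2017).

[4] R. Ma et al., Nature **566**, 51 (2019).

[5] O. Scarlatella, A. A. Clerk and M. Schirò, Phys. Rev. Research **6**, 013033 (2024); arXiv:2303.09673.

[6] A. Biella et al., Phys. Rev. A **96**, 023839 (2017).

[7] F. Caleffi, M. Capone and I. Carusotto, Phys. Rev. Lett. **131**, 193604 (2023).

[8] A. Levy and R. Kosloff, EPL **107**, 20004 (2014).

[9] M. P. A. Fisher, P. B. Weichman, G. Grinstein and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

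[10] Y. Zhan, Z. Ding, J. Huhn, J. Gray, J. Preskill, G. K.-L. Chan and L. Lin, arXiv:2503.15827.

[11] H.-P. Breuer and F. Petruccione, *The Theory of Open Quantum Systems* (Oxford University Press, 2002).

[12] D. A. Abanin, W. De Roeck and F. Huveneers, Phys. Rev. Lett. **115**, 256803 (2015); D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[13] F. Lange, Z. Lenarčič and A. Rosch, Nat. Commun. **8**, 15767 (2017).

[14] J. Schnakenberg, Rev. Mod. Phys. **48**, 571 (1976).

[15] N. Shiraishi, K. Saito and H. Tasaki, Phys. Rev. Lett. **117**, 190601 (2016).

[16] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006).

[17] S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Commun. Math. Phys. **309**, 835 (2012); B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019).

[18] S. Bravyi, M. B. Hastings and S. Michalakis, J. Math. Phys. **51**, 093512 (2010).

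[19] C.-F. Chen, H.-Y. Huang, J. Preskill and L. Zhou, arXiv:2309.16596.

[20] Z. Ding, C.-F. Chen and L. Lin, Phys. Rev. Research **6**, 033147 (2024).

[21] A. Kitaev, Ann. Phys. **321**, 2 (2006).
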